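\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\title{Threshold equilibria in a de Finetti game with state-dependent profit rates
and singular control: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chlebicki and Lindensj\"o showed that two players who extract a common diffusive resource by
singular control have non-trivial Nash equilibria of threshold type, built from extraction rates
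and skew points, when the slope of the drift eventually exceeds the discount rate by a fixed
margin. We give a short proof of their verification and existence theorems. The main difficulty
is the transversality condition, and we deduce it from the inequality that rules out profitable
deviations. That inequality makes the equilibrium reward finite, while the rate at which the
reward is earned dominates a multiple of the value function, up to a constant. No auxiliary
diffusion or comparison theorem is needed. The concavity properties behind the existence theorem
are read off from one first-order identity. We also give a short proof for their equilibrium
with jumps and reflection.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $W$ be a Wiener process on a filtered probability space satisfying the usual conditions.
Two players draw on a common resource, whose level follows:
\begin{equation}\label{eq:SDE}
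    dX_t=\mu(X_t)dt+\sigma(X_t)dW_t-dD^1_t-dD^2_t,\enskip X_{0-}=x\geq0,\enskip
    0\leq t\leq\tau:=\inf\{t\geq0:X_t\leq0\}.
\end{equation}
The cumulative extraction $D^i$ of player $i$ is adapted, non-decreasing and right-continuous
with left limits (RCLL), with $D^i_{0-}=0$ and continuous part $(D^i)^c$. We keep $D^i$ constant
after $\tau$ and set $X_t=0$ for $t\geq\tau$. In particular, a jump that would overshoot zero
ends at zero.

A unit extracted at level $y$ is worth $g(y)$, where the profit rate $g:[0,\infty)\to[0,1]$ has
left limits. Put $G(y):=\int_0^yg(u)du$, and write $\overline h(y):=(h(y)+h(y-))/2$ for any
function $h$ with left limits, where $h(0-):=h(0)$. Given a discount rate $r>0$, the reward
collected by player $i$ up to time $t$ is:
\begin{equation}\label{eq:reward}
    R^i_t:=\int_0^te^{-rs}\,\overline g(X_s)\,d(D^i)^c_s
    +\sum_{0\leq s\leq t}e^{-rs}\frac{\Delta D^i_s}{\Delta D^1_s+\Delta D^2_s}
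    \bigl(G(X_{s-})-G(X_s)\bigr),
\end{equation}
where the sum runs over the jump times. Player $i$ wants to maximize $\E_x[R^i_\infty]$.

With one player and $g=1$ this is de Finetti's problem, which was solved for diffusions with
$\mu'\leq r$ in \cite{SLG}. The work \cite{EL} finds threshold equilibria for several players
with bounded extraction rates when $\mu'<r$. Other nonzero-sum games of singular control are
studied in \cite{DF,KZ}.

The game \eqref{eq:SDE}--\eqref{eq:reward} is due to Chlebicki and Lindensj\"o \cite{CL}, whose
paper is the closest to ours. They assume that $\mu'\geq r+c$ at high levels, for some $c>0$,
and construct equilibria in which nothing is extracted below a threshold $b$. Above $b$ each
player uses a state-dependent rate, together with local time pushes (skew points) at the jumps
of $g$. Their main results are a verification theorem and an existence theorem
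\cite[Theorems 4.7 and 4.8]{CL}, and we know of no other proof of these. The recent work
\cite{CO} finds equilibria of a similar form in a preemption game of randomized stopping, which
does not include the present game.

Our aim is to give a simpler proof of these two theorems. The model, the candidate equilibria
and the statements all come from \cite{CL}. Like \cite{CL}, we rely on the It\^o--Tanaka formula
and on a theorem of \cite{BC} for the solvability of equations with local times. The argument is
simplified in three places.

The first and main one is the transversality condition, which says that the discounted candidate
value $V_b(X)$ vanishes in mean at infinity. In \cite{CL} the equilibrium process is dominated
by an auxiliary diffusion, using a comparison theorem for equations with local times. The
hitting times of that diffusion are expressed through its fundamental solution, which is then
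shown to be eventually convex and superlinear \cite[Lemma A.1]{CL}. We need none of these steps.
The equilibrium rate $\lambda_b^\ast$ satisfies $cV_b\leq g\lambda_b^\ast+K$ for a constant $K$,
and the equilibrium reward is at most $V_b(x)$, as the reward of any deviation is. Hence
$t\mapsto\E_x[e^{-rt}V_b(X_t)]$ is integrable, and this is enough. The underlying principle is
known in asset pricing, where a dividend yield bounded away from zero excludes bubbles; see
\cite[Proposition 7]{Mon} and \cite[Lemma 2.1]{HT} for a deterministic version. We use no result
from that literature.

Second, a single pathwise relation covers both the deviations and the equilibrium. Its right
hand side is a non-negative local martingale, which gives the bound on deviations at once. This
standard device is also used in \cite{CO}.

Third, the local analysis of inflection points in \cite[Lemmas A.2 and A.3]{CL} is replaced by
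the first-order identity \eqref{eq:H}. Identities of this kind are known from the study of
convexity of fundamental solutions, see \cite{Alv}; for related sign arguments see
\cite[Sec.~4]{SLG} and \cite[Sec.~2]{EL}.

Section \ref{sec:model} defines the game and states the two tools. Section \ref{sec:threshold}
states and proves the main theorems, using one elementary lemma that is proved in Appendix
\ref{app:psi}. Section \ref{sec:case}, which is not needed for the main theorems, treats the
equilibrium with jumps and reflection of \cite[Theorem 5.1]{CL}.

\section{Problem formulation and preliminary observations}\label{sec:model}

\subsection{Control strategies and Nash equilibrium}
We denote by $L^y$ the symmetric local time of $X$ at $y$. The next two definitions are those
of \cite{CL}.

\begin{definition}[Admissible control strategies]\label{def:strategies}
The set $\mathbb L$ consists of the tuples
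$D^i=\{\lambda^i,\{x^i_j\},\{c^i_j\},\mathcal J^i,B^i\}$ made up of:
\begin{itemize}
    \item a measurable rate $\lambda^i:[0,\infty)\to[0,\infty)$;
    \item a finite union $B^i\subseteq[0,\infty)$ of closed intervals, and a measurable jump
    size $\mathcal J^i(y)\in[0,y]$ that vanishes outside $B^i$ and is positive on
    $\mathrm{Int}(B^i)$;
    \item finitely many skew points $x^i_j\in(0,\infty)\setminus\mathrm{Int}(B^i)$, with
    intensities $c^i_j\in(0,1]$.
\end{itemize}
\end{definition}
Given two strategies, let $\alpha(y):=(y-\mathcal J^1(y)-\mathcal J^2(y))\vee0$, with iterates
$\alpha^k$. The controlled SDE is \eqref{eq:SDE} with:
\begin{equation}\label{eq:controls}
    d(D^i)^c_t=\lambda^i(X_t)dt+\sum_jc^i_j\,dL^{x^i_j}_t,\qquad
    \Delta D^i_t=\sum_{k\geq0}\mathcal J^i\bigl(\alpha^k(X_{t-})\bigr),\qquad 0\leq t\leq\tau.
\end{equation}

\begin{definition}[Global Markovian Nash equilibrium]
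Set $J_i(x;D^1,D^2):=\E_x[R^i_\infty]$ if the controlled SDE started at $x$ has a unique strong
solution, and $J_i(x;D^1,D^2):=-\infty$ otherwise. We call $(D^1,D^2)\in\mathbb L\times\mathbb L$
a global Markovian Nash equilibrium if, for every $x\geq0$ and $D\in\mathbb L$:
\begin{equation*}
    J_1(x;D,D^2)\leq J_1(x;D^1,D^2)\quad\text{and}\quad J_2(x;D^1,D)\leq J_2(x;D^1,D^2).
\end{equation*}
\end{definition}
All rewards vanish when $x=0$, so in the proofs we take $x>0$.

\subsection{Assumptions and the fundamental solution}
\begin{assumption}\label{A1}
The coefficients $\mu$ and $\sigma$ are Lipschitz continuous on $[0,\infty)$, and $\sigma>0$.
\end{assumption}
\begin{assumption}\label{A2}
For some $\kappa\geq0$ and $c>0$, the function $\mu(y)-(r+c)y$ is strictly increasing for
$y\geq\kappa$.
\end{assumption}
Assumption \ref{A1} is in force throughout. Write $A_Xf:=\frac12\sigma^2f''+\mu f'$, and let
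$\psi\in\mathcal C^2[0,\infty)$ solve the linear initial value problem:
\begin{equation}\label{eq:psi}
    A_X\psi=r\psi,\qquad\psi(0)=0,\qquad\psi'(0)=1.
\end{equation}
By Lemma \ref{lem:psi}(I) we have $\psi'>0$.

\subsection{Two tools from stochastic calculus}
Let $X$ satisfy \eqref{eq:SDE}, and let $X^c$ be $X$ with its jumps (which are summable)
removed. If $f$ is a difference of convex functions with right derivative $f'$, and $h\geq0$ is
measurable, then the It\^o--Tanaka formula and the occupation time formula read:
\begin{gather*}
    f(X_t)=f(x)+\int_0^t\overline{f'}(X_{s-})dX^c_s+\frac12\int L^y_t\,df'(y)
    +\sum_{0\leq s\leq t}\bigl(f(X_s)-f(X_{s-})\bigr),\\
    \int h(y)L^y_t\,dy=\int_0^{t\wedge\tau}h(X_s)\sigma^2(X_s)ds.
\end{gather*}
Moreover, $dL^y$ is carried by $\{X=y\}$. See \cite[Ch.~IV, Sec.~7]{Pro}; the symmetric form is
the average of the formulas for $X$ and $-X$. Since $\sigma>0$, the process spends no time in
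any given Lebesgue null set before $\tau$.

Suppose that $f(0)=0$, and that $f'$ is Lipschitz apart from finitely many jumps
$\Delta f'(l_j)$ at points $l_j>0$. After discounting, the two formulas give:
\begin{align}\label{eq:ito}
\begin{split}
    e^{-rt}f(X_t)=f(x)+M_t&+\int_0^{t\wedge\tau}e^{-rs}(A_X-r)f(X_s)ds
    +\sum_j\frac{\Delta f'(l_j)}{2}\int_0^te^{-rs}dL^{l_j}_s\\
    &-\int_0^te^{-rs}\,\overline{f'}(X_s)\,d(D^1+D^2)^c_s
    -\sum_{0\leq s\leq t}e^{-rs}\bigl(f(X_{s-})-f(X_s)\bigr),
\end{split}
\end{align}
for all $t\geq0$, where $M_t:=\int_0^{t\wedge\tau}e^{-rs}\sigma(X_s)f'(X_s)dW_s$ is a continuous
local martingale.

The second tool is a special case of \cite[Theorem 4.3]{BC}. We use it only to see that the
equilibrium process is well defined.

\begin{theorem}[Bass and Chen]\label{thm:BC}
Let $\tilde\sigma:\mathbb R\to\mathbb R$ be Lipschitz and lie between two positive constants,
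and let $\nu$ be a finite signed measure with $|\nu(\{y\})|\leq1$ for all $y$. Then, for every
$x\in\mathbb R$, the equation $X_t=x+\int_0^t\tilde\sigma(X_s)dW_s+\int L^y_t\,\nu(dy)$ has a
continuous strong solution, and pathwise uniqueness holds.
\end{theorem}

\section{Equilibria with extraction rates and skew points above a threshold}\label{sec:threshold}
We first recall the profit rates and the candidate equilibria of \cite[Sec.~4.1]{CL}.

\begin{definition}[$b$-admissible profit rates]\label{def:g}
Let $b\geq0$. An RCLL function $g:[0,\infty)\to(0,1]$ is $b$-admissible if:
\begin{itemize}
    \item $g$ is constant on $[y_1,\infty)$ for some $y_1\geq0$;
    \item $g$ is $\mathcal C^1$ outside a finite set $\Theta\ni b$, and $g'/g$ is bounded on
    $(b,\infty)\setminus\Theta$;
    \item at its discontinuities $l_1,\ldots,l_q$ in $(b,\infty)$ we have
    $c_j:=\dfrac{g(l_j)-g(l_j-)}{g(l_j)+g(l_j-)}\in(0,1/2]$.
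\end{itemize}
\end{definition}
A $b'$-admissible function is $b$-admissible for each $b\geq b'$ (add $b$ to $\Theta$). The
candidate value function and extraction rate are:
\begin{equation}\label{eq:candidate}
    V_b(y):=\begin{cases}
        g(b)\frac{\psi(y)}{\psi'(b)} & \text{for }0\leq y<b\\[3pt]
        g(b)\frac{\psi(b)}{\psi'(b)}+G(y)-G(b) & \text{for }y\geq b,
    \end{cases}
    \qquad
    \lambda_b^\ast:=\frac{(A_X-r)V_b}{g}\,\1_{(b,\infty)\setminus\Theta}.
\end{equation}
The candidate strategy is
$D^\ast:=\{\lambda_b^\ast,\{l_1,\ldots,l_q\},\{c_1,\ldots,c_q\},0,\emptyset\}$.

The right derivative $V_b'$ equals $g$ on $[b,\infty)$ and is continuous at $b$. It is therefore
bounded, and Lipschitz apart from jumps at the $l_j$, so that \eqref{eq:ito} applies to $V_b$.
Since $g(l_j-)\geq g(l_j)/3>0$, the function $g$ is bounded away from zero on $[b,\infty)$, and
thus $\lambda_b^\ast$ is locally bounded. The rate and the intensities are chosen so that:
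\begin{equation}\label{eq:cancel}
    (A_X-r)V_b=\lambda_b^\ast V_b'\enskip\text{outside }\Theta,\qquad
    \tfrac12\Delta V_b'(l_j)=c_j\overline{V_b'}(l_j),\enskip j=1,\ldots,q.
\end{equation}

The following results are Theorem 4.7, Theorem 4.8 and Corollary 4.9 of \cite{CL}. For
$g\equiv1$ they reduce to the results of \cite[Sec.~3]{CL}. We prove them in Sections
\ref{sec:proof-ver} and \ref{sec:proof-ex}.

\begin{theorem}[Verification]\label{thm:ver}
Let Assumptions \ref{A1} and \ref{A2} hold, let $g$ be $b$-admissible, and suppose that:
\begin{align}
    V_b'&\geq g\quad\text{on }[0,\infty)\setminus\Theta,\label{C1}\\
    \lambda_b^\ast&\geq0\quad\text{on }[0,\infty).\label{C2}
\end{align}
Then $(D^\ast,D^\ast)$ is a global Markovian Nash equilibrium, and its value to each player is
$V_b$.
\end{theorem}

\begin{theorem}[Equilibrium existence]\label{thm:ex}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $g$ be $b'$-admissible.
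\begin{enumerate}[(I)]
    \item If $g\leq g(y_1)$, then there is $\underline b\geq b'$ such that \eqref{C1} and
    \eqref{C2} hold for every $b\geq\underline b$.
    \item Let $b\geq b'$. If $\mu(0)\geq0$, $\mu(y)-ry$ is non-decreasing on $[0,b)$, and
    $g\leq g(b)$ on $[0,b]$, then \eqref{C1} holds.
    \item If $\mu(0)\geq0$, and both $\mu(y)-ry$ and $g$ are non-decreasing on $[0,\infty)$,
    then \eqref{C1} and \eqref{C2} hold for every $b\geq b'$.
\end{enumerate}
Thus Theorem \ref{thm:ver} provides an equilibrium for each threshold in (I) and (III), and
for each threshold in (II) that satisfies \eqref{C2}.
\end{theorem}

\begin{corollary}\label{cor:infinity}
In Theorem \ref{thm:ex}(I) one can choose $\underline b$ so that, for every $x>0$, the value
$V_b(x)$ is strictly increasing in $b\geq\underline b$ and tends to infinity with $b$.
\end{corollary}

\begin{remark}
In \cite{CL} the condition on $g$ in (II) is that $g(b)=1$ or that $g$ is non-decreasing on
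$[0,b)$, and the proof there uses it in the form $g\leq g(b)$ on $[0,b]$. That form covers every
case except a downward jump of $g$ at $b=b'>0$. This case has to be excluded, because then
$V_b'(b-)=g(b)<g(b-)$ and \eqref{C1} is false.
\end{remark}

\subsection{Proof of Theorem \ref{thm:ver}}\label{sec:proof-ver}
By \eqref{C2} we have $D^\ast\in\mathbb L$. By symmetry it is enough to show that
$J_1(x;D,D^\ast)\leq V_b(x)$ for all $D\in\mathbb L$, with equality for $D=D^\ast$.

\medskip\noindent\textbf{1. No strategy earns more than $V_b$.}
Let player $2$ use $D^\ast$ and player $1$ use $D$. We may assume that the controlled SDE has a
unique strong solution, since otherwise $J_1=-\infty$. Take $f=V_b$ in \eqref{eq:ito}. By
\eqref{eq:cancel}, the integral with respect to $D^2$ cancels the $ds$ and $dL^{l_j}$ terms in
the first line. What remains is:
\begin{equation*}
    e^{-rt}V_b(X_t)+\int_0^te^{-rs}\,\overline{V_b'}(X_s)\,d(D^1)^c_s
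    +\sum_{0\leq s\leq t}e^{-rs}\bigl(V_b(X_{s-})-V_b(X_s)\bigr)=V_b(x)+M_t.
\end{equation*}
By \eqref{C1} and right-continuity, $V_b'\geq g$ everywhere. Comparing with \eqref{eq:reward}
we get:
\begin{equation}\label{eq:key}
    e^{-rt}V_b(X_t)+R^1_t\leq V_b(x)+M_t,\qquad\text{with equality if }D=D^\ast,
\end{equation}
because $D^\ast$ has no jumps and acts only in $(b,\infty)$, where $V_b'=g$. In particular the
local martingale $V_b(x)+M$ is non-negative, and hence a supermartingale. So
$\E_x[R^1_t]\leq V_b(x)$ for all $t$, and monotone convergence gives
$J_1(x;D,D^\ast)\leq V_b(x)$.

\medskip\noindent\textbf{2. The equilibrium process is well defined and square integrable.}
From now on both players use $D^\ast$, so the SDE is:
\begin{equation}\label{eq:eqSDE}
    dX_t=(\mu-2\lambda_b^\ast)(X_t)dt+\sigma(X_t)dW_t-\sum_j2c_j\,dL^{l_j}_t,\qquad
    0\leq t\leq\tau.
\end{equation}
For an integer $n>x$, apply Theorem \ref{thm:BC} with:
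\begin{equation*}
    \tilde\sigma(y)=\sigma\bigl((y\vee0)\wedge n\bigr),\qquad
    \nu(dy)=\1_{(0,n)}(y)\Bigl(\frac{\mu-2\lambda_b^\ast}{\sigma^2}(y)\,dy
    -\sum_j2c_j\delta_{l_j}(dy)\Bigr),
\end{equation*}
which is allowed since $\lambda_b^\ast$ is locally bounded and $2c_j\leq1$. By the occupation
time formula, this equation agrees with \eqref{eq:eqSDE} up to the exit time $\tau_n$ from
$(0,n)$. Any solution up to $\tau_n$ extends to a global solution of it, by restarting from $0$
or $n$. Hence \eqref{eq:eqSDE} has a unique strong solution up to each $\tau_n$, and these
solutions are consistent.

Choose $C$ with $2y\mu(y)+\sigma^2(y)\leq C(1+y^2)$ for $y\geq0$. The controls contribute a
non-positive term to $d(X^2)$, so It\^o's formula and Gronwall's lemma give:
\begin{equation*}
    \E_x\bigl[1+X_{t\wedge\tau_n}^2\bigr]\leq(1+x^2)e^{Ct}.
\end{equation*}
The probability of reaching $n$ by time $t$ thus tends to zero as $n\to\infty$, so there is no
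explosion. By Fatou's lemma the same bound holds for $\E_x[1+X_t^2]$. Since $V_b'$ is bounded
and $\sigma$ has linear growth, $M$ is a true martingale.

\medskip\noindent\textbf{3. The strategy $D^\ast$ earns $V_b$.}
Write $J:=J_1(x;D^\ast,D^\ast)$, so that $J\leq V_b(x)$ by Step 1. Taking expectations in the
equality \eqref{eq:key} gives:
\begin{equation}\label{eq:gap}
    \E_x\bigl[e^{-rt}V_b(X_t)\bigr]=V_b(x)-\E_x[R^1_t]\geq V_b(x)-J\geq0,\qquad t\geq0.
\end{equation}
For large $y$ the function $V_b$ is affine with slope $g(y_1)$, and so:
\begin{equation*}
    g(y)\lambda_b^\ast(y)-cV_b(y)=g(y_1)\mu(y)-(r+c)V_b(y)
    =g(y_1)\bigl(\mu(y)-(r+c)y\bigr)+\text{constant}.
\end{equation*}
This is bounded below by Assumption \ref{A2}. On bounded intervals $g\lambda_b^\ast-cV_b$ is
bounded below by \eqref{C2}. Hence $cV_b\leq g\lambda_b^\ast+K$ on $[0,\infty)$ for some
$K\geq0$, and therefore:
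\begin{equation*}
    c\int_0^\infty\E_x\bigl[e^{-rt}V_b(X_t)\bigr]dt
    \leq\E_x\left[\int_0^\tau e^{-rt}g(X_t)\lambda_b^\ast(X_t)dt\right]+\frac Kr
    \leq J+\frac Kr<\infty.
\end{equation*}
By \eqref{eq:gap}, the non-negative constant $V_b(x)-J$ is then integrable over $[0,\infty)$, so
it is zero. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:ex} and Corollary \ref{cor:infinity}}\label{sec:proof-ex}
We use two sufficient conditions, which condense the computations in \cite[Sec.~4.3]{CL}.
\begin{enumerate}[(a)]
    \item If $g\leq g(b)$ and $\psi'\geq\psi'(b)$ on $[0,b]$, then \eqref{C1} holds.
    \item If $\psi''(b)\leq0$, and both $g$ and $\mu(y)-ry$ are non-decreasing on $[b,\infty)$,
    then \eqref{C2} holds.
\end{enumerate}
Claim (a) is immediate from \eqref{eq:candidate}. In (b), equation \eqref{eq:psi} gives
$r\psi(b)/\psi'(b)\leq\mu(b)$. For $y\in(b,\infty)\setminus\Theta$ we have $V_b''(y)=g'(y)\geq0$,
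and (b) follows from:
\begin{equation*}
    rV_b(y)\leq g(y)\Bigl(r\frac{\psi(b)}{\psi'(b)}+r(y-b)\Bigr)
    \leq g(y)\bigl(\mu(b)+r(y-b)\bigr)\leq g(y)\mu(y)\leq A_XV_b(y).
\end{equation*}

\begin{enumerate}[(I)]
    \item By Lemma \ref{lem:psi}(III) we can choose $a\geq\max\{b',y_1,\kappa\}$ with
    $\psi''<0$ on $[a,\infty)$, and then $\underline b>a$ with
    $\psi'(\underline b)\leq\min_{[0,a]}\psi'$. Both (a) and (b) apply to every
    $b\geq\underline b$.
    \item By Lemma \ref{lem:psi}(II) we have $\psi''\leq0$ on $[0,b]$, so (a) applies.
    \item By Lemma \ref{lem:psi}(II) we have $\psi''\leq0$ everywhere, so (a) and (b) apply to
    every $b\geq b'$.
\end{enumerate}
For the corollary, take $b\geq\underline b$ as in (I). Then
$V_b'=\max\{g,\,g(y_1)\psi'/\psi'(b)\}$, and $\psi'(b)$ decreases strictly to $0$ as $b$ grows.
So $V_b'$ is non-decreasing in $b$, and on $[0,\underline b]$ it increases strictly to infinity.
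Integrating over $[0,x]$ completes the proof. \hfill\qedsymbol

\subsection{An example}
\begin{example}
Take $\mu(y)=(r+\delta)y$ with $\delta\geq0$, $g\equiv1$ and $b=0$. Then $V_0(y)=y$ and
$\lambda_0^\ast(y)=\delta y$, so \eqref{C1} and \eqref{C2} hold. Steps 1 and 2 do not use
Assumption \ref{A2}, and the equality in \eqref{eq:gap} gives
$\E_x[e^{-rt}X_t]=xe^{-\delta t}$. For $\delta>0$ each player thus earns $x$. For $\delta=0$
nothing is ever extracted, and $(D^\ast,D^\ast)$ is not an equilibrium. So Theorem
\ref{thm:ver} fails without Assumption \ref{A2}, which enters its proof only through the
inequality $cV_b\leq g\lambda_b^\ast+K$.
\end{example}

\section{The case study with jumps and reflection}\label{sec:case}
Fix $\ell>0$ and $w\in(0,1/3]$, and let $g:=w\1_{[0,\ell)}+\1_{\{\ell\}}$. Put $\beta:=(1+w)/4$,
so that $\beta\geq w$ and $\overline g(\ell)=2\beta$. The following is \cite[Theorem 5.1]{CL}.

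\begin{theorem}[Equilibrium with jumps and reflection]
Let Assumption \ref{A1} hold, let $\mu(0)\geq0$, and let $\mu(y)-ry$ be non-decreasing on
$[0,\ell)$. Define:
\begin{equation*}
    \widehat D:=\bigl\{0,\{\ell\},\{\tfrac12\},\,y\mapsto\tfrac12(y-\ell)^+,[\ell,\infty)\bigr\},
    \qquad U(y):=\beta\,\frac{\psi(y\wedge\ell)}{\psi'(\ell)}.
\end{equation*}
Then $(\widehat D,\widehat D)$ is a global Markovian Nash equilibrium, and its value to each
player is $U$.
\end{theorem}

\begin{proof}
For any solution of \eqref{eq:SDE} with $X_t\leq\ell$ for all $t\geq0$, formula \eqref{eq:ito}
with $f(y)=(y-\ell)^+$ reduces to:
\begin{equation}\label{eq:push}
    dL^\ell_t=\1_{\{X_t=\ell\}}\,d(D^1+D^2)^c_t.
\end{equation}
Let player $2$ use $\widehat D$, and let player $1$ use any $D\in\mathbb L$ for which the SDE
has a unique strong solution. Since $X_t=\lim_k\alpha^k(X_{t-})$ and
$(\alpha(y)-\ell)^+\leq\frac12(y-\ell)^+$, we have $X_t\leq\ell$ for all $t\geq0$. As
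$(D^2)^c=\frac12L^\ell$, identity \eqref{eq:push} shows that
$\1_{\{X=\ell\}}d(D^1)^c=\frac12dL^\ell$, whatever $D$ is. The continuous extraction of player
$1$ at $\ell$ therefore earns $\beta\int_0^te^{-rs}dL^\ell_s$.

Now take $f=U$ in \eqref{eq:ito}. The $ds$ integral vanishes. Since $\Delta U'(\ell)=-\beta$ and
$\overline{U'}(\ell)=\beta/2$, the continuous terms carried by $\{X=\ell\}$ add up to
$-\beta\int_0^te^{-rs}dL^\ell_s$. By Lemma \ref{lem:psi}(II) we have $U'\geq\beta\geq g$ below
$\ell$, while $U'=g=0$ above $\ell$. As the share of player $1$ in a jump is at most one, we
obtain:
\begin{equation}\label{eq:key2}
    e^{-rt}U(X_t)+R^1_t\leq U(x)+M_t.
\end{equation}
As after \eqref{eq:key}, this gives $J_1(x;D,\widehat D)\leq U(x)$.

Finally let $D=\widehat D$. Any solution jumps to $x\wedge\ell$ at time $0$ and then solves,
until $\tau$, the SDE with coefficients $\mu,\sigma$ and Skorokhod reflection at the upper
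barrier $\ell$. For Lipschitz coefficients that equation has a unique strong solution
\cite{Tan}. Its pushing process is $L^\ell$ by \eqref{eq:push}, so it does solve the controlled
SDE. There is no extraction below $\ell$, and the initial jump changes neither $U(X)$ nor
$G(X)$, so \eqref{eq:key2} is an equality. Since $X$ is bounded, we may take expectations and
let $t\to\infty$ to get $J_1(x;\widehat D,\widehat D)=U(x)$.
\end{proof}

\appendix
\section{A result for the increasing fundamental solution}\label{app:psi}

\begin{lemma}\label{lem:psi}
Under Assumption \ref{A1}, the solution $\psi$ of \eqref{eq:psi} has the following properties.
\begin{enumerate}[(I)]
    \item $\psi'>0$ on $[0,\infty)$.
    \item If $\mu(0)\geq0$ and $\mu(y)-ry$ is non-decreasing on $[0,b)$, then $\psi''\leq0$ on
    $[0,b]$.
    \item Under Assumption \ref{A2}, $\psi''(y)<0$ for all large $y$, and $\psi'(y)\to0$ as
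    $y\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(y):=\exp\bigl(\int_0^y2\mu(u)/\sigma^2(u)\,du\bigr)$, so that \eqref{eq:psi} reads
$(\rho\psi')'=2r\rho\psi/\sigma^2$. Up to a first zero of $\psi'$ we would have $\psi\geq0$, and
hence $\rho\psi'\geq1$. So there is no such zero, and $\rho\psi'\geq1$ everywhere. This
proves (I).

The function $H:=-\frac12\sigma^2\rho\psi''=\mu\rho\psi'-r\rho\psi$ is locally Lipschitz. Since
$\mu(\rho\psi')'=r\rho'\psi$, it satisfies:
\begin{equation}\label{eq:H}
    H'=(\mu'-r)\rho\psi'\enskip\text{a.e.},\qquad H(0)=\mu(0).
\end{equation}
In case (II) this gives $H\geq0$ on $[0,b]$, as required. In case (III) it gives $H'\geq c$
a.e.\ on $[\kappa,\infty)$, so $H>0$ and $\psi''<0$ eventually.

For the limit, choose $a,C>0$ such that $\psi''(y)<0$, $\sigma^2(y)\leq2Cy^2$ and
$\mu(y)\geq(r+\frac c2)y$ for $y\geq a$. For such $y$:
\begin{equation*}
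    -C\psi''(y)\geq\frac{\mu(y)\psi'(y)-r\psi(y)}{y^2}
    \geq\frac c2\,\frac{\psi'(y)}{y}+r\left(\frac{\psi(y)}{y}\right)'.
\end{equation*}
Integrating over $[a,z]$, where $\psi'$ is positive and decreasing, gives
$\frac c2\psi'(z)\log(z/a)\leq C\psi'(a)+r\psi(a)/a$. Hence $\psi'(z)\to0$.
\end{proof}

\end{document}
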